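\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
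\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sn}{\mathsf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{Fractional averaging for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a fully coupled slow--fast system whose slow component is driven by a
fractional Brownian motion with Hurst parameter $H>\frac12$. Its averaging limit and,
without feedback, the fluctuations around that limit are known on bounded time
intervals. We describe the law of the slow component over long times, on compact
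manifolds and under H\"ormander-type conditions, with no contractivity assumption.
If the averaged equation is ergodic, the weak error is of order $\eps^{2H-1}$
uniformly in time, and we identify its leading coefficient. If the averaged equation
has first integrals, these converge on the time scale $\eps^{1-2H}$ to a Markov
diffusion. When this diffusion is elliptic, the approximation holds on the whole half
line and selects the long-time law. The memory of the noise returns in the next term,
which has order $\eps^{(2H-1)(2-2H)}$ and is given explicitly. Both exponents are
sharp.

\medskip\noindent
{\small\emph{Keywords:} fractional averaging, uniform-in-time estimates, first
integrals, long memory, linear response.\\
\emph{MSC:} 60H10, 60G22, 60F17, 60H07, 60L20.}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ and $\cY$ be compact manifolds without boundary. This article concerns the
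system
\begin{equation}\label{eq:system}
\dd x^\eps_t=\sum_{i=0}^m f_i(x^\eps_t,y^\eps_t)\dd B^i_t,\qquad
\dd y^\eps_t=\frac1\eps v_0(x^\eps_t,y^\eps_t)\dd t
+\frac1{\sqrt\eps}\sum_{l=1}^{\hat m}v_l(x^\eps_t,y^\eps_t)\circ\dd W^l_t ,
\end{equation}
started from $(x,y)\in M\times\cY$, with $\eps\in(0,1]$. Here $B^0_t=t$, the process
$B=(B^1,\dots,B^m)$ is a fractional Brownian motion with Hurst parameter
$H\in(\frac12,1)$, and $W$ is an independent Wiener process. The smooth vector fields
$f_i$ and $v_l$ are tangent to $M$ and to $\cY$ respectively. They depend on both
variables, so the slow motion feeds back into the fast one. With $x$ frozen and
$\eps=1$, the second equation defines an elliptic diffusion with generator $\cL$,
semigroup $P_t$ and invariant measure $\mu^x$. We set
$\Pi\psi(x)=\int\psi(x,y)\mu^x(\mathrm dy)$ and $\tilde P_t=P_t-\Pi$.

Hairer and Li \cite{HL20} proved that on bounded time intervals $x^\eps$ converges in
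probability to the solution of the Young equation
\begin{equation}\label{eq:averaged}
\dd\bar x_t=\sum_{i=0}^m\bar f_i(\bar x_t)\dd B^i_t,\qquad
\bar f_i=\Pi f_i,\qquad \bar x_0=x .
\end{equation}
Two refinements are known in the absence of feedback. If the averaged coefficients
vanish, the slow variable has a Markovian limit on the time scale $\eps^{1-2H}$
\cite{HL22}. In general, Li, Piernot, Sobczak and Ying \cite{LPSY} showed that
$\eps^{\frac12-H}(x^\eps-\bar x)$ converges on bounded intervals to the solution of
the linearisation of \eqref{eq:averaged}, forced by a Gaussian field that is white in
time and independent of $B$. See \cite{YX} for a related central limit theorem.
The averaged equation therefore omits a noise whose variance per unit time is of order
\[
\delta:=\eps^{2H-1}.
\]

We ask what this noise does over long times. In particular, does \eqref{eq:averaged}
predict the long-time statistics of \eqref{eq:system}, and if not, what does? Pathwise
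stability estimates cannot decide this, because their constants grow at least
exponentially with the time horizon. Neither equation is Markovian, so there is also
no Kolmogorov or Poisson equation to work with.

To state the answer we need some definitions. We regard vector fields as differential
operators and put $C_H=H(2H-1)$. The omitted noise is represented by the second order
operator on $M$
\begin{equation}\label{eq:G}
\cG=C_H\sum_{i=1}^m\int_0^\infty u^{2H-2}\,\Pi f_i\tilde P_uf_i\dd u .
\end{equation}
Without feedback, $\cG$ is the generator that \cite{HL22} associates with the centred
fields $f_i-\bar f_i$, $i\ge1$, and its symbol is the covariance $\Sigma(x,x)$ of
\cite{LPSY}. Let $\Phi_{s,t}$ be the flow of \eqref{eq:averaged}, and set
\begin{equation}\label{eq:K}
U_{s,t}F=F\circ\Phi_{s,t},\qquad
\cK_{s,t}=\int_s^tU_{s,u}\,\cG\,U_{u,t}\dd u,\qquad \cR_t=\E\,\cK_{0,t}.
\end{equation}

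We collect the first integrals of \eqref{eq:averaged} into a fibration $I:M\to N$, on
whose fibres the averaged equation is hypoelliptic and irreducible. The precise
conditions are in Section~\ref{sec:assumptions}. The base $N$ is a point when there
are no first integrals. Each fibre carries a limiting law for \eqref{eq:averaged}:
Proposition~\ref{prop:forget} provides a Markov operator
$\nu:C^\infty(M)\to C^\infty(N)$ such that
\[
\lim_{t\to\infty}\E F(\bar x_t)=\nu F(I(x)).
\]
For $c\in\R^m$, let $\nu^c$ be the same operator for the drift
$\bar f_0+\sum_{i\ge1}c_i\bar f_i$. Its derivative
$\nu_i'=\partial_{c_i}\nu^c|_{c=0}$ exists (Section~\ref{sec:fluct}) and is the
response of $\nu$ to a constant force. On functions on $N$, define
\[
\cA\phi=\nu\cG(\phi\circ I),\qquad \cA_i'\phi=\nu_i'\cG(\phi\circ I),\qquad
Q_\tau=e^{\tau\cA}.
\]
The operator $\cA$ generates a diffusion on $N$. Finally, let
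\begin{equation}\label{eq:M}
\cM_\tau=C_H\sum_{i=1}^m\int_0^\tau u^{2H-2}\Big(Q_{\tau-u}\cA_i'Q_u\nu_i'
+\int_0^{\tau-u}Q_{\tau-u-v}\cA_i'Q_u\cA_i'Q_v\nu\dd v\Big)\dd u .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:fast} and~\ref{ass:fibres} hold, let $F\in C^\infty(M)$, and
write $a=I(x)$.
\begin{enumerate}
\item Suppose that $N$ is a point. There are $C,\kappa'>0$ such that
\begin{equation}\label{eq:main1}
\sup_{t\ge0}\big|\E F(x^\eps_t)-\E F(\bar x_t)-\delta\,\cR_tF(x)\big|
\le C\delta\eps^{\kappa'} .
\end{equation}
The function $\cR_tF(x)$ is bounded in $(t,x)$ and tends to a constant $\cR_\infty F$
as $t\to\infty$.
\item For general $N$ and every $\tau_0<\infty$, the process
$\tau\mapsto I(x^\eps_{\tau/\delta})$ converges in law in $C([0,\tau_0];N)$, as
$\eps\to0$, to the diffusion with generator $\cA$ started from $a$.
\item For every $\tau_0<\infty$, as $\eps\to0$,
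\begin{equation}\label{eq:main3}
\sup_{0\le\delta t<\tau_0}\big|\E F(x^\eps_t)-\E F(\bar x_t)-(Q_{\delta t}-1)\nu F(a)
-\delta^{2-2H}\cM_{\delta t}F(a)\big|=o(\delta^{2-2H}).
\end{equation}
If $N$ is connected and $\cA$ is elliptic, then \eqref{eq:main3} holds with
$\tau_0=\infty$. In that case $\cM_\tau F(a)$ is bounded in $(\tau,a)$ and tends to a
constant $\cM_\infty F$ as $\tau\to\infty$.
\end{enumerate}
The estimates \eqref{eq:main1} and \eqref{eq:main3} are uniform in the starting point
$(x,y)$.
\end{theorem}

Letting $t\to\infty$ gives the long-time statistics.

\begin{corollary}\label{cor:stat}
Under the same assumptions, let $\pi^\eps$ be any weak limit point of the law of
$x^\eps_t$ as $t\to\infty$. If $N$ is a point, then
\[
\pi^\eps F=\nu F+\eps^{2H-1}\cR_\infty F+o(\eps^{2H-1}).
\]
If $N$ is connected and $\cA$ is elliptic, with invariant probability measure $\pi$,
then
\[
\pi^\eps F=\pi\nu F+\eps^{(2H-1)(2-2H)}\cM_\infty F+o\big(\eps^{(2H-1)(2-2H)}\big).
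\]
\end{corollary}

Appendix~\ref{sec:sharp} gives, for every $H\in(\frac12,1)$, examples with
$\cR_\infty F\neq0$ and with $\cM_\infty F\ne0$. Both exponents are therefore optimal.

In the ergodic case the limits $\eps\to0$ and $t\to\infty$ commute, and the weak error
is the square of the size of the fluctuations in \cite{LPSY}. With first integrals the
two limits do not commute in general. The averaged equation stays on its initial
fibre, whereas the fluctuations select the mixture $\pi\nu$. The limiting motion
across the fibres is Markovian, although the motion along them has long memory. This
memory is visible in the kernel $u^{2H-2}$ of \eqref{eq:M}, and it makes the
correction much larger than the perturbation $\delta$ that causes it.

\begin{remark}
Statement~2 can be localised. Suppose that $M$ and $N$ are not compact but $I$ is
proper, and let $D\subset N$ be a compact domain with smooth boundary on which $\cA$
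is elliptic. Pull the fibration back to the double of a slightly larger domain, and
cut off $f_i-\bar f_i$ away from $D$. The theorem, applied to the resulting system,
gives the convergence of $I(x^\eps_{\tau/\delta})$ stopped on leaving $D$. We make no
claim about critical levels of $I$, and the estimates that are uniform in time do use
compactness.
\end{remark}

We now compare with earlier work. For Markovian systems, uniform-in-time averaging was
obtained in \cite{CDGOS} and, together with the convergence of stationary laws, in
\cite{XZ}. For fractional noise, the closest uniform-in-time estimate we know is the
small-mass limit of \cite{YZ}. It is one-dimensional, requires a strictly contractive
drift, and reaches every exponent below $2H-1$. The slow evolution of first integrals
is classical for deterministic or Markovian motion along the fibres
\cite{FW12,FW20,Li08,GR16}; see also \cite{WXP} for an integrable system with
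fractional noise. The case $N=M$ of statement~2 is a homogenization theorem of the
type proved in \cite{HL22}, so our interest lies in fibres of positive dimension.
Ergodicity of equations such as \eqref{eq:averaged} goes back to
\cite{Hai05,HO07,HP11}, with rates in \cite{Hai05,DPT}. We need a conditional version
with derivatives across the fibres, and we prove it here.

\subsection{Proof strategy}

\textbf{A.} Given the path $B$, the pair $(x^\eps,y^\eps)$ is a Markov process. In
Section~\ref{sec:step} we show that over one unit of time its transition operator
equals $U+\delta\cK$, up to an error $o(\delta)$ controlled by the noise near that
time interval. We eliminate the fast variable by the projection method \cite{Zw} and
estimate the resulting Young integrals on the scale $\eps$.

\textbf{B.} The operators $U_{s,t}$ do not mix, so these errors cannot yet be summed.
In Section~\ref{sec:long} we write $B=\beta+\gamma$, where $\beta$ and $\gamma$ are
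independent and the increments of $\beta$ over distinct unit intervals are
independent. This is in the spirit of finite range decompositions \cite{BGM}. Given
$\gamma$, the averaged equation is a Markov chain in a stationary random environment,
as in \cite{Kif}. It forgets its position on the fibre faster than any power of time.
Its limiting law $\nu_t$ depends on $\gamma$ and carries the long memory.

\textbf{C.} In Section~\ref{sec:proof} we telescope, as in the expansion of Talay and
Tubaro \cite{TT}. This gives statement~1. It also gives a closed equation on $N$ with
the random generator $\nu_t\cG$. On the time scale $\delta^{-1}$, that equation is a
Young perturbation of $\partial_\tau=\cA$ of size $\delta^{1-H}$. The perturbation is
centred, so its first visible effect has order $\delta^{2-2H}$.

\subsection{Notations}

\begin{itemize}
\item $\jb t=1+|t|$ and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a path $g$ we
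write $g_{s,t}=g_t-g_s$, and $\|g\|_{\alpha;J}$ is its H\"older seminorm on $J$. The
noises are two-sided.
\item Functions on $N$ are viewed as functions on $M$ through $I$, and functions on
$M$ as functions on $M\times\cY$. Measures and distributions act on functions from the
left.
\item We fix exponents $\kappa$ and $\alpha$ with
\begin{equation}\label{eq:exponents}
(2H-1)(2-2H)<\kappa<\min\{2H-1,2-2H\},\qquad
\max\{2H-1,\tfrac{1+\kappa}2\}<\alpha<H .
\end{equation}
Then $\kappa<\frac12<\alpha$, and
$\eps^\alpha\le\delta\le\eps^{2\alpha-1}\le\eps^\kappa$ and
$\eps^{3\alpha-1}\le\delta\eps^\kappa$.
\item $\cC^\alpha$ is the closure in H\"older norm of the smooth paths $[0,1]\to\R^m$
starting at $0$, and $\Lambda(w)=\exp(\|w\|_\alpha^{1/\alpha})$. Since $1/\alpha<2$,
Fernique's theorem shows that $\Lambda$ of a Gaussian path has all moments.
\item A family of random operators $R$ is $\cO(\eta)$ if for every $r$ there is $r'$
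such that the operator norm $\|R\|_{C^{r'}\to C^r}$ is at most $C_{p,r}\,\eta$ in
$L^p(\Omega)$ for every $p<\infty$. The constants do not depend on $\eps$ or on time
parameters. We write $\cO_0(\eta)$ if this is only asserted for $r=0$, and
$\cO(\jb t^{-\infty})$ if it holds with every negative power of $\jb t$. H\"older's
inequality gives $\cO(\eta)\cO(\eta')=\cO(\eta\eta')$ and
$\cO_0(\eta)\cO(\eta')=\cO_0(\eta\eta')$.
\end{itemize}

\subsection{Preliminaries on Young flows and Gaussian measures}

We read \eqref{eq:system} as a rough differential equation, driven by the Stratonovich
lift of $W$ completed with Young integrals \cite{FH}. Its solution depends
continuously on the starting point and on $B\in C^\alpha$. For smooth $B$ it is the
usual Stratonovich solution. Results on Euclidean space apply after embedding the
manifolds and extending the vector fields with compact support.

\begin{lemma}[cf.\ \cite{HN,NS}]\label{lem:flow}
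Let $\Phi^b$ be the flow of \eqref{eq:averaged} with $B$ replaced by $b\in\cC^\alpha$.
The maps sending $(b,x)$ to the $\alpha$-H\"older paths $t\mapsto\Phi^b_{0,t}(x)$ and
$t\mapsto(D\Phi^b_{0,t}(x))^{-1}$ are Fr\'echet smooth. They and each of their
derivatives are bounded by $C\Lambda(b)^C$.
\end{lemma}

Smoothness is proved in \cite{NS}, and the bound for the linearised equation in
\cite{HN}. The bounds on higher derivatives follow by variation of constants. In
particular $U_{s,t}$ and $\cK_{s,t}$ are $\cO(1)$ when $t-s\le1$.

We also use three standard Gaussian facts \cite{Bog,Pis,NP}. Let $\gamma$ be a centred
Gaussian vector in a separable Banach space, with covariance form $\sC$ on the dual,
and let $\gamma'$ be an independent copy. A continuous seminorm of $\gamma$ exceeds
its mean by $1$ with probability at most $e^{-1/(2\sigma^2)}$, where $\sigma^2$ is the
supremum of $\sC(\varphi,\varphi)$ over the functionals $\varphi$ dominated by the
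seminorm. If $G,G'$ are $C^1$ functions which, with their derivatives, are bounded by
$C\exp(C\|\cdot\|^{1/\alpha})$, then for $p\ge2$
\begin{align}
\|G(\gamma)-\E G(\gamma)\|_p
&\le C_p\big\|\sC(DG(\gamma),DG(\gamma))\big\|_{p/2}^{1/2},\label{eq:poincare}\\
\Cov(G(\gamma),G'(\gamma))
&=\int_0^1\E\,\sC\big(DG(\gamma),DG'(u\gamma+\sqrt{1-u^2}\,\gamma')\big)\dd u .
\label{eq:interpolation}
\end{align}

\subsubsection{Ergodic and geometric conditions}\label{sec:assumptions}

\begin{assumption}\label{ass:fast}
The manifold $\cY$ is connected, and $v_1(x,y),\dots,v_{\hat m}(x,y)$ span $T_y\cY$
for all $(x,y)$.
\end{assumption}

It follows that $\Pi=\cO(1)$ and, for every $k\ge0$,
\begin{equation}\label{eq:fastgap}
\partial_t^k\tilde P_t=\cO(\jb t^{-\infty})\qquad\text{on }C^\infty(M\times\cY).
\end{equation}
Indeed, by Doeblin's theorem and parabolic regularity, $P_t$ decays exponentially on
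$C^r(\cY)$ modulo constants, uniformly in $x$. An $x$-derivative of $P_t\psi$ solves
$\partial_tu=\cL u+g$, where $g$ only involves $y$-derivatives of positive order of
lower $x$-derivatives. By induction, all $x$-derivatives decay exponentially modulo
functions of $x$. Hence $\partial_tP_t\psi=\cL P_t\psi$ decays exponentially in every
$C^r(M\times\cY)$, which gives \eqref{eq:fastgap}.

Let $\cH_0=\{\bar f_1,\dots,\bar f_m\}$ and
$\cH_{k+1}=\cH_k\cup\{[\bar f_i,X]:X\in\cH_k,\ 0\le i\le m\}$.

\begin{assumption}\label{ass:fibres}
The map $I:M\to N$ is a smooth surjective submersion onto a compact manifold, and
$\bar f_0,\dots,\bar f_m$ are tangent to its fibres. Moreover:
\begin{enumerate}
\item[(i)] the fields in $\bigcup_k\cH_k$ span $\ker\mathrm dI_x$ at every $x\in M$;
\item[(ii)] there is an integer $L\ge1$ such that, for any two points of the same
fibre, the closures of the sets reachable from them at time $L$ by the control system
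$\dot x=\bar f_0+\sum_{i\ge1}u_i(t)\bar f_i$ intersect.
\end{enumerate}
\end{assumption}

\begin{example}
Both conditions hold, by the Chow--Rashevskii theorem, if the fibres are connected and
the Lie algebra generated by $\bar f_1,\dots,\bar f_m$ spans their tangent spaces.
This includes every elliptic averaged equation on a connected $M$, with $N$ a point.
In the local form of the theorem it also includes the Liouville tori of a completely
integrable system, with $\bar f_1,\dots,\bar f_m$ the Hamiltonian vector fields of the
integrals.
\end{example}

The operator $\cG$ has smooth coefficients and annihilates constants. Its symbol at
$\zeta\in T_x^*M$ is a positive multiple of
$\sum_{i\ge1}\int|\omega|^{1-2H}\mathsf s_i(\mathrm d\omega)$, where $\mathsf s_i$ is
the spectral measure of the observable $\zeta(f_i-\bar f_i)(x,\cdot)$ of the frozen
fast process. The symbols of $\cG$ and $\cA$ are thus nonnegative. Moreover $\cA$ is
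elliptic at $a$ exactly when the vectors $\mathrm dI\,f_i(x,y)$ span $T_aN$, where
$i\ge1$, $y\in\cY$, and $x$ ranges over the support of $\nu(a,\cdot)$.

\section{Expansion over one unit of time}\label{sec:step}

Here we carry out Step \textbf{A}. For a fixed path $B$, the pair $(x^\eps,y^\eps)$ is
a time-inhomogeneous strong Markov process. Denote its transition operators by
$\bP_{s,t}$.

\begin{proposition}\label{prop:step}
There are an integer $r$ and random variables $K_n$, with
$\sup_{n,\eps}\|K_n\|_p<\infty$ for every $p<\infty$, such that the following holds
almost surely. For all $n\in\Z$, $n\le s\le t\le n+1$, $s_0\le s$ and
$F\in C^\infty(M)$,
\[
\big\|\bP_{s_0,t}F-\bP_{s_0,s}(U_{s,t}+\delta\cK_{s,t})F\big\|_\infty
\le K_n\big(\delta\eps^\kappa+\eps^\alpha\one_{s-s_0<1}\big)\|F\|_{C^r}.
\]
\end{proposition}

By the Chapman--Kolmogorov equation we may assume $s_0\ge s-1$. Fix a starting point
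at time $s_0$, and let $\rho_u$ be the conditional law of $(x^\eps_u,y^\eps_u)$ given
$B$. In this section repeated indices are summed over $\{0,\dots,m\}$. The symbol
$\lesssim$ hides a factor $C\exp(C\|B\|_{\alpha;[n-2,n+1]}^{1/\alpha})$, and also
$\|F\|_{C^r}$ when $F$ is present. Distributions are measured in the dual norm of
$C^r$. The integer $r$ may increase from one line to the next, finitely many times.
Set
\[
\BB^{ji}_h(u)=\int_n^uB^j_{w-h,w}\dd B^i_w,\qquad
G_h^{ji}(u)=\rho_u\Pi f_j\tilde P'_hf_iU_{u,t}F ,
\]
where the prime denotes the time derivative. The proposition rests on one
deterministic and one probabilistic lemma.

\begin{lemma}\label{lem:det}
For $s_0\le u\le v\le t$,
\begin{equation}\label{eq:crude}
|\rho_vF-\rho_uU_{u,v}F|\lesssim\min\{|v-u|^\alpha,\eps^{2\alpha-1}\}.
\end{equation}
Moreover $\|G^{ji}_h\|_{C^\alpha([s,t])}\lesssim\jb h^{-4}$, and
\begin{equation}\label{eq:fine}
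\Big|\rho_tF-\rho_sU_{s,t}F
+\int_0^{1/\eps}\!\!\int_s^tG^{ji}_h(u)\dd\BB^{ji}_{\eps h}(u)\dd h\Big|
\lesssim\eps^{3\alpha-1}+\eps^\alpha\one_{s-s_0<1}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:area}
Let $\tilde\BB^{ji}_h(u)=\BB^{ji}_h(u)-Hh^{2H-1}u\,\one_{i=j\ge1}$. For $h\in(0,1]$
and $p<\infty$, the seminorm $\|\tilde\BB^{ji}_h\|_{1/2;[n,n+1]}$ is at most
$C_ph^{2H-1+\kappa}$ in $L^p(\Omega)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Split $\BB$ in \eqref{eq:fine} into $\tilde\BB$ and the linear part. Since
$\alpha+\frac12>1$, Young's inequality bounds the contribution of $\tilde\BB$ by
\[
\sum_{i,j}\int_0^{1/\eps}\jb h^{-4}\|\tilde\BB^{ji}_{\eps h}\|_{1/2;[n,n+1]}\dd h .
\]
This quantity does not depend on $s_0,s,t,F$ or the starting point. By
Lemma~\ref{lem:area} it is at most $C_p\delta\eps^\kappa$ in $L^p$. For the linear
part, integration by parts gives
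\[
-H\int_0^{1/\eps}(\eps h)^{2H-1}\tilde P_h'\dd h
=\delta\,C_H\int_0^\infty h^{2H-2}\tilde P_h\dd h+\cO(\delta\eps).
\]
Hence $\rho_tF-\rho_sU_{s,t}F$ equals $\delta\int_s^t\rho_u\cG U_{u,t}F\dd u$ up to
the permitted error. By \eqref{eq:crude}, replacing $\rho_u$ with $\rho_sU_{s,u}$
costs $\delta\eps^{2\alpha-1}\le\delta\eps^\kappa$.
\end{proof}

\subsection{Elimination of the fast variable}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We may assume that $B$ is smooth. Indeed, its mollifications converge in $C^\alpha$,
and then $\rho_u$ converges weakly and $\BB_h$ converges in $C^\alpha$. The functions
$G_h$ converge pointwise and stay bounded in $C^\alpha$, so the Young integrals
converge too. For smooth $B$, It\^o's formula gives
\begin{equation}\label{eq:forward}
\dd\rho_u=\eps^{-1}\rho_u\cL\dd u+\rho_uf_i\dd B^i_u .
\end{equation}
For a path $g$, put
\[
[g]_u=\|g\|_{\infty;J_u}+\eps^\alpha\|g\|_{\alpha;J_u},\qquad
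J_u=[u-\eps,u+\eps]\cap[s_0,t],
\]
with $[g]_u=0$ if $J_u$ is empty. This norm is submultiplicative. Young's inequality
gives $|\int_v^{v'}g\dd B^i|\lesssim[g]_u|v'-v|^\alpha$ for $v,v'\in J_u$.

\emph{Step 1: an a priori bound.} Rescale an interval of length $\eps$ to $[0,1]$.
Then $(x^\eps,y^\eps)$ solves a rough differential equation whose vector fields do not
depend on $\eps$. Fix $\alpha_0\in(\max\{\frac13,1-\alpha\},\frac12)$. The
$\alpha_0$-H\"older norm of the solution is bounded by a polynomial in the rough path
norm of the driver \cite[Section~8.4]{FH}. Its expectation over $W$ is therefore
$\lesssim1$. Applying Young's inequality pathwise to
$\int f_i\psi(x^\eps,y^\eps)\dd B^i$ and using \eqref{eq:forward}, we obtain
$|\rho_{v,v'}|\lesssim\eps^{-1}|v'-v|+|v'-v|^\alpha$ for $|v'-v|\le\eps$. Thus
$[\rho]_u\lesssim1$.

\emph{Step 2: the centred part.} Let $\bar\rho=\rho\Pi$ and
$\tilde\rho=\rho-\bar\rho$. Differentiating $w\mapsto\rho_w\tilde P_{(u-w)/\eps}$
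gives
\begin{equation}\label{eq:mild}
\tilde\rho_u=\rho_{s_0}\tilde P_{(u-s_0)/\eps}+(\cJ\rho)_u,\qquad
(\cJ g)_u:=\int_{s_0}^ug_wf_j\tilde P_{(u-w)/\eps}\dd B^j_w .
\end{equation}
We claim that
\begin{equation}\label{eq:J}
[\cJ g]_u\lesssim\eps^\alpha\sum_{k\ge0}\jb k^{-5}[g]_{u-k\eps}.
\end{equation}
For the supremum, cut the integral into pieces of length $\eps$ and use
\eqref{eq:fastgap}. For $v<v'$ in $J_u$, the increment $(\cJ g)_{v,v'}$ has two parts.
The integral over $[v,v']$ is $\lesssim[g]_u|v'-v|^\alpha$. The integral over
$[s_0,v]$ has the kernel $\tilde P_{(v'-w)/\eps}-\tilde P_{(v-w)/\eps}$, which gains a
factor $|v'-v|/\eps$. This proves the claim.

Put $e_u=\jb{(u-s_0)/\eps}^{-3}$, so that $\sum_k\jb k^{-5}e_{u-k\eps}\le Ce_u$. By
Step~1, \eqref{eq:mild} and \eqref{eq:J}, we have
$[\tilde\rho]_u\lesssim e_u+\eps^\alpha$. Inserting this into \eqref{eq:mild} once
more yields
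\begin{equation}\label{eq:second}
[\tilde\rho-\cJ\bar\rho]_u\lesssim e_u+\eps^{2\alpha}.
\end{equation}

\emph{Step 3: the slow part.} We have $\dd_wU_{w,v}=-\bar f_iU_{w,v}\dd B^i_w$, and
$\cL$ annihilates functions of $x$. Differentiating $w\mapsto\rho_wU_{w,v}F$ therefore
gives
\begin{equation}\label{eq:slow}
\rho_vF-\rho_uU_{u,v}F=\int_u^v\tilde\rho_wf_iU_{w,v}F\dd B^i_w .
\end{equation}
By Lemma~\ref{lem:flow}, $w\mapsto U_{w,v}F$ is $\alpha$-H\"older. So the right-hand
side is $\lesssim|v-u|^\alpha$ if $v-u\le\eps$. Otherwise, cutting into pieces of
length $\eps$, it is $\lesssim\eps^\alpha+\eps^{2\alpha-1}|v-u|$. This proves
\eqref{eq:crude}. It follows that $|\bar\rho_{u,v}|\lesssim|v-u|^\alpha$, uniformly in
$\eps$, which gives the bound on $G_h$.

\emph{Step 4: freezing the slow part.} The definition of $\cJ$ and the bound
\eqref{eq:J} also apply to the constant path equal to the identity operator. For fixed
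$u$ we have
\[
\cJ\bar\rho-\bar\rho\,\cJ1=\cJ(\bar\rho-\bar\rho_u)-(\bar\rho-\bar\rho_u)\cJ1,
\]
and Step~3 gives $[\bar\rho-\bar\rho_u]_{u-k\eps}\lesssim\eps^\alpha\jb k$. Hence
$[\cJ\bar\rho-\bar\rho\,\cJ1]_u\lesssim\eps^{2\alpha}$. By Fubini's theorem,
\[
(\cJ1)_u=-\int_0^\infty f_j\tilde P_h'\,B^j_{(u-\eps h)\vee s_0,\,u}\dd h .
\]
Now drop the cut-off at $s_0$ and restrict to $h\le1/\eps$. Since $u-s_0\le2$, this
changes the integrand on $J_u$ only for $h\ge(u-s_0)/(2\eps)-1$. It therefore costs
$\lesssim e_u$ in the norm $[\,\cdot\,]_u$. Together with \eqref{eq:second}, we obtain
\[
\tilde\rho_u=-\int_0^{1/\eps}\bar\rho_uf_j\tilde P'_h\,B^j_{u-\eps h,u}\dd h
+\mathrm{err}_u,\qquad[\mathrm{err}]_u\lesssim e_u+\eps^{2\alpha}.
\]
Insert this into \eqref{eq:slow} on $[s,t]$. The error contributes
$\lesssim\eps^{3\alpha-1}+\eps^\alpha\sum_{k\ge0}e_{s+k\eps}$. The last sum is always
bounded, and it is at most $C\eps^2$ if $s-s_0=1$. This proves \eqref{eq:fine}.
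\end{proof}

\subsection{A law of large numbers in the second chaos}

\begin{proof}[Proof of Lemma~\ref{lem:area}]
The increment of $\BB_h^{0i}$ over $[s,t]$ is $hB^i_{s,t}$, and that of $\BB^{j0}_h$
is $\int_0^hB^j_{s-w,t-w}\dd w$. These cases follow from $h\le h^{2H-1+\kappa}$.

Let $i,j\ge1$ and $D=\{(w,u):s<u<t,\ u-h<w<u\}$. Riemann sums for the increment of
$\BB^{ji}_h$ are quadratic in $B$ and converge in every $L^p$. The mean of the
increment is thus
\[
\one_{i=j}\,C_H\iint_D|u-w|^{2H-2}\dd w\dd u=\one_{i=j}\,Hh^{2H-1}(t-s).
\]
By Wick's formula and the Cauchy--Schwarz inequality, its variance is at most
\[
2C_H\int_s^t\!\!\int_s^t|u-u'|^{2H-2}\,\E\big[B^j_{u-h,u}B^j_{u'-h,u'}\big]\dd u\dd u'.
\]
Let $\theta=\min\{H,1-\kappa\}$. Then $\theta>\frac12$ and $0\le2(H-\theta)\le2-2H$.
The expectation above is at most
\[
Ch^{2H}\min\{1,(h/|u-u'|)^{2-2H}\}\le Ch^{2H}(h/|u-u'|)^{2(H-\theta)} .
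\]
The variance is therefore at most $Ch^{4H-2\theta}|t-s|^{2\theta}$. Moments in the
second chaos are equivalent, so Kolmogorov's criterion bounds the $\frac12$-H\"older
seminorm by $C_ph^{2H-\theta}\le C_ph^{2H-1+\kappa}$ in $L^p$.
\end{proof}

\section{The averaged flow over long times}\label{sec:long}

This section is Step \textbf{B}. It only involves the averaged equation and
Assumption~\ref{ass:fibres}.

\subsection{Splitting the noise}

Fix $H'\in(H,1)$. Let $J_{j,k}=[k2^{-j},(k+1)2^{-j})$, let $\xi_{j,k}$ be independent
standard Gaussian vectors in $\R^m$, and define
\begin{equation}\label{eq:beta}
\beta_t=c_0\sum_{j\ge0}\sum_{k\in\Z}2^{j(1-H')}\xi_{j,k}\int_0^t\one_{J_{j,k}}(u)\dd u.
\end{equation}
The $n$-th \emph{block} of a path $g$ is $g^{(n)}=(g_{n,n+t})_{t\in[0,1]}$. Let
$\iota_i$ be the path $t\mapsto t\,\mathbf e_i$, where $\mathbf e_i$ is the $i$-th
basis vector of $\R^m$.

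\begin{lemma}\label{lem:split}
If $c_0>0$ is small enough, there is a centred Gaussian process $\gamma$, independent
of $\beta$, such that $\beta+\gamma$ has the law of $B$. Let $\alpha'\in[\alpha,H)$.
The blocks of $\beta$ are i.i.d.\ with full support in $\cC^{\alpha'}$. The blocks of
$\gamma$ form a stationary sequence in $\cC^{\alpha'}$. For $\varphi,\varphi'$ in the
unit ball of the dual space,
\begin{equation}\label{eq:cov}
\sC_k(\varphi,\varphi'):=\E[\varphi(\gamma^{(0)})\varphi'(\gamma^{(k)})]
=C_H\jb k^{2H-2}\sum_{i=1}^m\varphi(\iota_i)\varphi'(\iota_i)+O(\jb k^{2H-3}).
\end{equation}
\end{lemma}

\begin{proof}
We may take $m=1$. For a compactly supported step function $\psi$, the quantity
$|\psi|_H^2:=\E(\int\psi\dd B)^2$ is a constant multiple of
$\int|\hat\psi|^2|\omega|^{1-2H}\dd\omega$. Let $g=\sum_kg_k\one_{[k,k+1)}$ with
$\sum g_k^2=1$. Then $|\hat g(\omega)|\le C\jb\omega^{-1}|\sum_kg_ke^{-ik\omega}|$.
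Since $2H-3<-1$, this gives $\int|\hat g|^2|\omega|^{2H-1}\dd\omega\le C$. By duality,
$\sum_k(\int_k^{k+1}\psi)^2\le C|\psi|_H^2$. By scaling,
$\sum_k(\int_{J_{j,k}}\psi)^2\le C2^{2j(H-1)}|\psi|_H^2$. Consequently
\[
\E\Big(\int\psi\dd\beta\Big)^2\le Cc_0^2\sum_{j\ge0}2^{2j(H-H')}|\psi|_H^2
\le|\psi|_H^2
\]
for small $c_0$. The difference of the covariances of $B$ and $\beta$ is thus positive
semi-definite, and it defines $\gamma$.

Both processes have increments of variance at most $|t-s|^{2H}$. Their blocks lie in
$\cC^{\alpha'}$ by Kolmogorov's criterion, and \eqref{eq:beta} converges there by the
It\^o--Nisio theorem. The Cameron--Martin space of $\beta^{(0)}$ contains all dyadic
piecewise linear paths, which are dense. This gives full support.

For $k\ne0$, the covariance between $\gamma^{(0)}$ and $\gamma^{(k)}$ is that of $B$,
namely $C_H\int_0^s\int_0^t|k+v-u|^{2H-2}\dd v\dd u$. For $|k|\ge3$, expand the
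integrand in powers of $(v-u)/k$. The term of order $l$ gives a sum of products of a
function of $s$ and a function of $t$, with total norm at most
$C|k|^{2H-2}(2/|k|)^l$. The term of order zero is $C_H|k|^{2H-2}st$. This proves
\eqref{eq:cov}.
\end{proof}

From now on $B=\beta+\gamma$, and $\E[\,\cdot\,|\gamma]$ means integration over
$\beta$. We write $\vartheta$ for the shift of the sequence of blocks.

\subsection{Loss of memory along the fibres}

Set $T_{s,t}=\E[U_{s,t}|\gamma]$. The blocks of $\beta$ are independent, so
$T_{s,t}=T_{s,k}T_{k,t}$ for every integer $k\in[s,t]$. Also
$T_{n,n+1}=T^{\gamma^{(n)}}$, where
\[
T^wF=\E\,F\circ\Phi_{0,1}^{w+\beta^{(0)}},\qquad w\in\cC^\alpha .
\]
These are Markov operators which commute with multiplication by functions on $N$.

\begin{proposition}\label{prop:forget}
There are random Markov operators $\nu_t:C^\infty(M)\to C^\infty(N)$, $t\in\R$, with
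$\nu_t=\cO(1)$ and
\begin{equation}\label{eq:forget}
T_{s,t}-\nu_t=\cO(\jb{t-s}^{-\infty}),\qquad s\le t .
\end{equation}
They commute with multiplication by functions on $N$ and satisfy
$\nu_{t+1}=\nu_t\circ\vartheta$. The mean $\nu=\E\nu_t$ does not depend on $t$, and
$\E U_{0,t}\to\nu$ as $t\to\infty$.
\end{proposition}

By Ehresmann's theorem, $M$ is covered by finitely many trivialisations
$O\times Z\ni(a,z)$, where $Z$ is a fibre and $O$ is a closed coordinate ball in $N$.
In each of them $T^w$ is a family of Markov operators $T^w_a$ on $Z$. Let $\osc$
denote the oscillation over $Z$. The next lemma is proved in
Appendix~\ref{sec:smoothing}.

\begin{lemma}\label{lem:smoothing}
Let $F\in C^\infty(Z)$. Every derivative of positive order of $T^w_aF(z)$ in $(a,z)$,
and its first derivative in $w$, is bounded by $C\Lambda(w)^C\osc F$. The constant $C$
depends on the order but not on $F$.
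\end{lemma}

\begin{lemma}\label{lem:doeblin}
Let $\alpha'\in(\alpha,H)$ and $R>0$. There is $\varrho<1$ such that
$\osc(T_a^{w_0}\cdots T_a^{w_L}F)\le\varrho\osc F$ whenever
$\max_j\|w_j\|_{\alpha'}\le R$.
\end{lemma}

\begin{proof}
Consider the total variation distance between the laws
$T_a^{w_0}\cdots T_a^{w_L}(z,\cdot)$ and $T_a^{w_0}\cdots T_a^{w_L}(z',\cdot)$. By
Lemma~\ref{lem:smoothing} it is continuous in $(w_0,\dots,w_L,a,z,z')$. Balls of
$\cC^{\alpha'}$ are precompact in $\cC^\alpha$. It therefore suffices to show that the
two laws are never mutually singular.

Since $\beta^{(0)}$ has full support, the law after $L$ steps has the whole reachable
set in its support. By Assumption~\ref{ass:fibres}(ii), the two supports at time $L$
share a point $z_*$. Both laws at time $L$ charge every neighbourhood of $z_*$, and
$T_a^{w_L}(z,\cdot)$ is continuous in total variation at $z=z_*$. The laws at time
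$L+1$ are hence not mutually singular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forget}]
Let $k<n$ be integers and put $l=n-k$. Divide the blocks $k,\dots,n-1$ into
$\lfloor l/(L+1)\rfloor$ consecutive groups of $L+1$ blocks and a remainder. Call a
group \emph{good} if all its blocks satisfy $\|\gamma^{(j)}\|_{\alpha'}\le R$, and let
$g$ be the number of good groups.

By \eqref{eq:cov}, the seminorm $l^{-1}\sum_{j=k}^{n-1}\|\gamma^{(j)}\|_{\alpha'}$ has
$\sigma^2\le Cl^{2H-2}$. It is thus at most $1+\E\|\gamma^{(0)}\|_{\alpha'}$ outside
an event of probability $\exp(-l^{2-2H}/C)$. For $R$ large, at least half of the
groups are then good. Hence $\|\varrho^{\,g}\|_p$ decays faster than any power of $l$.

Let $F\in C^\infty(M)$ and let $\ell$ be a multi-index with $|\ell|\le r$. By the
Leibniz rule, $\partial_a^\ell T_{k,n}F$ is a sum of at most $(l+1)^r$ products, in
each of which at most $r$ factors are differentiated. In the oscillation seminorm, an
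undifferentiated factor has norm at most $1$, and a differentiated one has norm at
most $C\Lambda(\gamma^{(j)})^C$. At least $g-r$ good groups are untouched. Therefore
\begin{equation}\label{eq:osc}
\sup_a\osc\big(\partial_a^\ell T_{k,n}F\big)
\le C(l+1)^r\varrho^{\,g-r}\max_{k\le j<n}\Lambda(\gamma^{(j)})^C\,\|F\|_{C^r}.
\end{equation}
The random factor decays faster than any power of $l$ in every $L^p$.

Next, $T_{k-2,n}-T_{k-1,n}=(T_{k-2,k-1}-1)T_{k-1,k}\,T_{k,n}$. By
Lemma~\ref{lem:smoothing}, the operator $(T_{k-2,k-1}-1)T_{k-1,k}$ and each of its
derivatives in $(a,z)$ map the oscillation seminorm to the supremum norm, with a bound
that has all moments. So \eqref{eq:osc} gives
$T_{k-2,n}-T_{k-1,n}=\cO(\jb l^{-\infty})$. Thus $T_{k,n}$ converges as $k\to-\infty$
to an operator $\nu_n=\cO(1)$, and \eqref{eq:forget} holds at integer times. By
\eqref{eq:osc}, $\nu_nF$ is constant on the fibres.

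For real $t$, put $\nu_t=\nu_{\lfloor t\rfloor}T_{\lfloor t\rfloor,t}$. If
$\lceil s\rceil\le\lfloor t\rfloor$, then
\[
T_{s,t}-\nu_t=T_{s,\lceil s\rceil}
\big(T_{\lceil s\rceil,\lfloor t\rfloor}-\nu_{\lfloor t\rfloor}\big)T_{\lfloor t\rfloor,t},
\]
which gives \eqref{eq:forget} in general. Finally, $B$ has stationary increments, so
$\E\nu_t=\lim_{u\to\infty}\E U_{t-u,t}=\lim_{u\to\infty}\E U_{0,u}$.
\end{proof}

\subsection{Fluctuations of the conditional limiting law}\label{sec:fluct}

We first treat the dependence on a constant force. Enlarge $M$ and $N$ by a torus
$\T^m\ni c$, where $\T=\R/2\pi\Z$, and replace $\bar f_0$ with
$\bar f_0+\sum_{i\ge1}\sin(c_i)\bar f_i$. Assumption~\ref{ass:fibres} still holds.
Proposition~\ref{prop:forget} then shows that $\nu^c$ is smooth near $c=0$, and that
the convergence in \eqref{eq:forget} also holds for derivatives in $c$. In particular
$\nu_i'$ is well defined.

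Let $\tilde\nu_t=\nu_t-\nu$. The next result says that, to leading order,
$\tilde\nu_t$ has the covariance of $\sum_i\nu_i'\dot B^i_t$. This is the familiar
dominance of the first chaos under long-range dependence \cite{Taq}.

\begin{proposition}\label{prop:fluct}
Let $F,F'\in C^\infty(M)$, $r\ge0$ and $p<\infty$.
\begin{enumerate}
\item[(a)] The $C^r(N)$ norms of $\sum_{j=0}^{J-1}\tilde\nu_{t+j}F$ and of
$\int_s^t\tilde\nu_uF\dd u$ are bounded in $L^p$ by $CJ^H$ and $C|t-s|^H$
respectively.
\item[(b)] The function $|t-s|^{2-2H}\,\E[\tilde\nu_sF\otimes\tilde\nu_tF']$ is
bounded in $C^r(N\times N)$. As $t-s\to\infty$, it converges in that space to
$C_H\sum_{i=1}^m\nu_i'F\otimes\nu_i'F'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_t=\partial_a^\ell\nu_tF(a)$. It is the limit as $k\to-\infty$ of
$\partial_a^\ell T_{k,t}F(a,z)$, which is a smooth function of finitely many blocks.
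Let $D_j$ be the derivative with respect to $\gamma^{(j)}$. By Lemma~\ref{lem:flow},
$D_jT_{j,j+1}$ is $\cO(1)$, with the supremum over unit directions included in the
operator norm. It also annihilates functions on $N$. For $k\le j<\lfloor t\rfloor$ we
therefore have
\[
D_jT_{k,t}=T_{k,j}\,(D_jT_{j,j+1})\,(T_{j+1,t}-\nu_t)=\cO(\jb{t-j}^{-\infty}),
\]
and for $j=\lfloor t\rfloor$ the derivative is $\cO(1)$. These derivatives converge as
$k\to-\infty$. So \eqref{eq:poincare} and \eqref{eq:interpolation} extend to the
variables $G_t$, with
\begin{equation}\label{eq:DG}
\big\|\,|D_jG_t|\,\big\|_p\le C\jb{t-j}^{-3}
\end{equation}
and $D_jG_t=0$ for $j>t$.

(a) Let $G=\sum_{l<J}G_{t+l}$. By \eqref{eq:poincare}, \eqref{eq:cov} and
\eqref{eq:DG},
\[
\|G-\E G\|_p^2\le C\sum_{l,l'<J}\sum_{j,j'}\jb{j-j'}^{2H-2}\jb{t+l-j}^{-3}
\jb{t+l'-j'}^{-3}\le C\sum_{l,l'<J}\jb{l-l'}^{2H-2}\le CJ^{2H}.
\]
This holds for all $\ell$ and $a$, so Sobolev's embedding gives the first bound. The
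second follows by integrating the first over $t$ in a unit interval. For $|t-s|\le1$
it is immediate from $\nu_t=\cO(1)$.

(b) Define $G_t'$ in the same way from $F'$ and a point $a'$. By stationarity it is
enough to consider $G_s$ and $G'_{n+t}=G'_t\circ\vartheta^n$ with $s,t\in[0,1]$. Write
$\gamma_u=u\gamma+\sqrt{1-u^2}\,\gamma'$. Then \eqref{eq:interpolation} gives
\[
\Cov(G_s,G'_{n+t})=\int_0^1\sum_{j,l}
\E\,\sC_{n+l-j}\big(D_jG_s(\gamma),D_lG_t'(\vartheta^n\gamma_u)\big)\dd u .
\]
We have $\jb n^{2-2H}\jb{n+l-j}^{2H-2}\le\jb j\jb l$. So \eqref{eq:DG} yields the
boundedness claim. With \eqref{eq:cov} and dominated convergence, it also yields
\[
n^{2-2H}\Cov(G_s,G'_{n+t})=C_H\sum_{i=1}^m\int_0^1
\E\big[g_{s,i}(\gamma)\,g'_{t,i}(\vartheta^n\gamma_u)\big]\dd u+o(1),
\]
where $g_{s,i}=\sum_jD_jG_s[\iota_i]$ and $g'_{t,i}$ is defined likewise.

The stationary Gaussian sequence of blocks of $(\gamma,\gamma')$ is mixing, because
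its covariances tend to zero. The expectation above therefore tends to
$\E g_{s,i}\,\E g'_{t,i}$. The convergence is uniform in $s,t\in[0,1]$, since
$g_{s,i}$ and $g'_{t,i}$ depend continuously on $s$ and $t$ in $L^2$. Adding
$c_i\iota_i$ to every block amounts to adding $c_i\bar f_i$ to the drift. Hence
$\E g_{s,i}=\partial_a^\ell\nu_i'F(a)$. This proves pointwise convergence. Convergence
in $C^r$ follows from boundedness in $C^{r+1}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Summing the errors along the fibres}

Let $\bT_t=\E[\bP_{0,t}|\gamma]$, acting from $C^\infty(M)$ to $C(M\times\cY)$. Thus
$\E F(x^\eps_t)=\E\bT_tF(x,y)$ and $\bT_t=\cO_0(1)$. Let
$S_{s,t}=\E[\cK_{s,t}|\gamma]$, which is $\cO(1)$ for $t-s\le1$.

Let $k\ge0$ be an integer and $t\in[k,k+1]$. Given $\gamma$, the operator $\bP_{0,k}$
is independent of $U_{k,t}$ and $\cK_{k,t}$. Proposition~\ref{prop:step} with $s_0=0$
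and $s=k$ therefore gives
\begin{equation}\label{eq:onestep}
\bT_t-\bT_kT_{k,t}=\delta\,\bT_kS_{k,t}
+\cO_0\big(\delta\eps^\kappa+\eps^\alpha\one_{k=0}\big)=\cO_0(\delta).
\end{equation}
For general $t\ge0$, put $t_k=\min\{k,t\}$ and telescope:
\[
\bT_t-T_{0,t}=\sum_{0\le k<t}\big(\bT_{t_{k+1}}-\bT_kT_{k,t_{k+1}}\big)T_{t_{k+1},t}.
\]
Multiply on the right by $1-\nu_t$, and note that
$T_{u,t}(1-\nu_t)=T_{u,t}-\nu_t$. By \eqref{eq:forget} the errors are summable,
uniformly in $t$. We obtain
\begin{align}
\bT_t-\bT_t\nu_t&=T_{0,t}-\nu_t
+\delta\sum_{0\le k<t}\bT_kS_{k,t_{k+1}}(T_{t_{k+1},t}-\nu_t)
+\cO_0(\delta\eps^\kappa+\eps^\alpha)\label{eq:fibre1}\\
&=T_{0,t}-\nu_t+\cO_0(\delta).\label{eq:fibre2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 1]
If $N$ is a point, then $\nu_tF$ is a constant. Hence $\bT_t\nu_t=\nu_t$ and
$S_{s,u}\nu_t=0$. By \eqref{eq:fibre2}, $\bT_k=T_{0,k}+\cO_0(\delta)$. Substituting
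this in \eqref{eq:fibre1} gives
\[
\bT_t=T_{0,t}+\delta\sum_{0\le k<t}T_{0,k}S_{k,t_{k+1}}(T_{t_{k+1},t}-\nu_t)
+\cO_0(\delta\eps^\kappa+\eps^\alpha).
\]
The sum is $\cO(1)$ uniformly in $t$. By the independence of the blocks of $\beta$, it
equals $\E[\cK_{0,t}|\gamma]$. Taking expectations proves \eqref{eq:main1} with
$\kappa'=\min\{\kappa,\alpha-2H+1\}$, and shows that $\cR_tF$ is bounded.

By stationarity of the increments, $\cR_t=\E\cK_{-t,0}$. Decompose $\cK_{-t,0}$ into
blocks in the same way and use \eqref{eq:forget}. Dominated convergence gives
\[
\lim_{t\to\infty}\cR_tF=\sum_{k<0}\E\big[\nu_kS_{k,k+1}(T_{k+1,0}-\nu_0)F\big],
\]
which is a constant.
\end{proof}

\subsection{A Young equation for the motion across the fibres}

In this subsection operators act on $C^\infty(N)$. A partition of unity gives
$\cG\phi=\sum_qF_q\cD_q\phi$, with finitely many $F_q\in C^\infty(M)$ and differential
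operators $\cD_q$ on $N$ that annihilate constants. Hence
\begin{equation}\label{eq:Atilde}
\cA=\sum_q(\nu F_q)\cD_q,\qquad
\tilde A_u:=\nu_u\cG-\cA=\sum_q(\tilde\nu_uF_q)\cD_q=\cO(1).
\end{equation}

The operator $\cA$ has smooth coefficients and a nonnegative symbol. It therefore
generates a unique diffusion, and Oleinik's estimates show that $Q_\tau=\cO(1)$ for
bounded $\tau$ \cite[Section~3.2]{SV}. If $\cA$ is elliptic and $N$ is connected, then
$Q_\tau-\pi$ decays exponentially in every $C^r$. Let $\tau_0$ be as in statement~3 in
either case, and restrict all slow times to $[0,\tau_0)$. Then $Q_\tau=\cO(1)$, and
\begin{equation}\label{eq:Qdecay}
RQ_\tau=\cO_0(\eta\jb\tau^{-2})\qquad\text{whenever }R=\cO_0(\eta)\text{ and }R1=0 .
\end{equation}
The same holds with $\cO$ in place of $\cO_0$. The error terms in \eqref{eq:onestep}
and \eqref{eq:base} below annihilate constants, because all the other terms do.

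Put $\lambda=\delta^{1-H}$, so that $\eps^\kappa=o(\lambda^2)$ by
\eqref{eq:exponents}. Define
\[
X_\sigma=\int_0^\sigma\tilde A_{\sigma'/\delta}\dd\sigma',\qquad
(\cV g)_\tau=\int_0^\tau g_\sigma\dd X_\sigma\,Q_{\tau-\sigma}.
\]
Proposition~\ref{prop:fluct}(a) and \eqref{eq:Atilde} give
\begin{equation}\label{eq:X}
X_{\sigma,\sigma'}=\cO(\lambda|\sigma'-\sigma|^H).
\end{equation}

\begin{lemma}\label{lem:dyson}
For $k=1,2$ we have $(\cV^kQ)_\tau=\cO_0(\lambda^k)$. On $C^\infty(N)$, uniformly in
$\tau=\delta t<\tau_0$,
\[
\bT_t=Q_\tau+(\cV Q)_\tau+(\cV^2Q)_\tau+\cO_0(\lambda^3+\eps^\kappa).
\]
\end{lemma}

\begin{proof}
On $C^\infty(N)$ we have $T_{k,t}=1$ and $S_{k,t}=\int_k^tT_{k,u}\cG\dd u$. By
\eqref{eq:onestep}, \eqref{eq:fibre2} and \eqref{eq:forget}, for $u\in[k,k+1]$,
\[
\bT_kT_{k,u}\cG=\bT_u\cG+\cO_0(\delta)=\bT_u\nu_u\cG+\cO_0(\delta+\jb k^{-2}).
\]
So \eqref{eq:onestep} becomes
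\[
\bT_t-\bT_k=\delta\int_k^t\bT_u(\cA+\tilde A_u)\dd u
+\cO_0\big(\delta\eps^\kappa+\delta\jb k^{-2}\big)=\cO_0(\delta),\qquad t\in[k,k+1].
\]
We also have $Q_\sigma=1+\sigma\cA+\cO(\sigma^2)$ for $\sigma\le1$. It follows that
\begin{equation}\label{eq:base}
\bT_t-\bT_kQ_{\delta(t-k)}=\delta\int_k^t\bT_u\tilde A_uQ_{\delta(t-u)}\dd u
+\cO_0\big(\delta\eps^\kappa+\delta\jb k^{-2}\big),\qquad t\in[k,k+1].
\end{equation}
For general $t$, apply \eqref{eq:base} on $[k,t_{k+1}]$, multiply on the right by
$Q_{\delta(t-t_{k+1})}$, and sum over $k$. By \eqref{eq:Qdecay}, the errors add up to
\[
\sum_k\big(\delta\eps^\kappa+\delta\jb k^{-2}\big)\jb{\delta(t-k)}^{-2}
\le C\eps^\kappa .
\]
Let $g^\eps$ be the piecewise linear path with $g^\eps_{\delta k}=\bT_k$. Then
$g^\eps_{\delta t}=\bT_t+\cO_0(\delta)$ and
$g^\eps_{\sigma,\sigma'}=\cO_0(|\sigma'-\sigma|)$. We have shown that
\begin{equation}\label{eq:duhamel}
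g^\eps=Q+\cV g^\eps+\cO_0(\eps^\kappa).
\end{equation}

We use two bounds on $\cV$. The first follows from \eqref{eq:Atilde} and
\eqref{eq:Qdecay}: if $g=\cO_0(\eta)$ uniformly in time, then so is $\cV g$.

For the second, say that $g$ has \emph{size} $\eta$ if $g_\sigma=\cO_0(\eta)$ and
$g_{\sigma,\sigma'}=\cO_0(\eta|\sigma'-\sigma|^\alpha)$ for $|\sigma'-\sigma|\le1$. We
claim that $\cV g$ then has size $\eta\lambda$. Consider
$\Xi_{\sigma,\sigma'}=g_\sigma X_{\sigma,\sigma'}Q_{\tau-\sigma}$ for
$\sigma\le\sigma''\le\sigma'\le\min\{\sigma+1,\tau\}$. By \eqref{eq:X} and
\eqref{eq:Qdecay},
\begin{align*}
\Xi_{\sigma,\sigma'}
&=\cO_0\big(\eta\lambda|\sigma'-\sigma|^\alpha\jb{\tau-\sigma}^{-2}\big),\\
\Xi_{\sigma,\sigma'}-\Xi_{\sigma,\sigma''}-\Xi_{\sigma'',\sigma'}
&=\cO_0\big(\eta\lambda|\sigma'-\sigma|^{2\alpha}\jb{\tau-\sigma}^{-2}\big).
\end{align*}
Since $2\alpha>1$, we can sum over dyadic refinements in $L^p$. The integral over
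$[\sigma,\sigma']$ then satisfies the same bound as $\Xi_{\sigma,\sigma'}$. Summing
over unit intervals gives $(\cV g)_\tau=\cO_0(\eta\lambda)$. The bound on increments
follows from
\[
(\cV g)_{\tau,\tau'}=\int_\tau^{\tau'}g_\sigma\dd X_\sigma\,Q_{\tau'-\sigma}
+(\cV g)_\tau(Q_{\tau'-\tau}-1).
\]
This proves the claim. Note that we only used \eqref{eq:X} with the exponent $\alpha$
in place of $H$.

The paths $Q$ and $g^\eps$ have size $1$. Iterating \eqref{eq:duhamel} and using the
first bound on the remainder gives
$g^\eps=Q+\cV Q+\cV^2Q+\cV^3g^\eps+\cO_0(\eps^\kappa)$. The second bound completes the
proof.
\end{proof}

\subsection{Proof of statements 2 and 3}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 2]
Given $\gamma$, the sequence $(x^\eps_k,y^\eps_k)_{k\ge0}$ is a Markov chain with
transition operators $\E[\bP_{k,n}|\gamma]$. By Lemma~\ref{lem:dyson} and
stationarity, these equal $Q_{\delta(n-k)}+\cO_0(\lambda)$ on $C^\infty(N)$, as long
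as $\delta(n-k)$ stays bounded. The norm in $\cO_0$ includes the supremum over the
starting point. Induction on the number of times therefore shows that the finite
dimensional distributions of $\tau\mapsto I(x^\eps_{\lfloor\tau/\delta\rfloor})$
converge to those of the diffusion.

It remains to prove that $a^\eps_\tau=I(x^\eps_{\tau/\delta})$ is tight. Apply
Proposition~\ref{prop:step} with $s_0=s$ on each block and use the
Chapman--Kolmogorov equation. After enlarging $K_n$, we get almost surely
\[
\|\bP_{s,t}\phi-\phi\|_\infty\le\delta\sum_{n=\lfloor s\rfloor}^{\lfloor t\rfloor}
K_n\,\|\phi\|_{C^r}\qquad\text{for all }s\le t\text{ and }\phi\in C^\infty(N).
\]
Embed $N$ in a Euclidean space and take $\phi=|\cdot-a'|^2$ with $a'\in N$. Let
$\sigma\le\tau_0$ be a stopping time, and let $h'\le h$ with $\delta\le h\le1$. The
strong Markov property given $B$ shows that
\[
\E|a^\eps_{\sigma+h'}-a^\eps_\sigma|^2\le C\,\E\max_{0\le k\le\tau_0/\delta}\;
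\delta\sum_{k\le n\le k+2h/\delta}K_n .
\]
Each of these sums is dominated by one of $O(1/h)$ sums over windows of length
$4h/\delta$. Each of the latter is $O(h)$ in $L^2$, so the right-hand side is
$O(h^{1/2})$. Aldous' criterion \cite{Ald} gives tightness in the Skorokhod topology.
The paths are continuous, so $a^\eps$ is tight in $C([0,\tau_0];N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, statement 3]
Let $\tau=\delta t$. By \eqref{eq:fibre2},
\[
\E F(x^\eps_t)=\E F(\bar x_t)-\nu F(a)+\E[\bT_t\nu_tF](x,y)+O(\delta).
\]
Write $\nu_tF=\nu F+\tilde\nu_tF$ and apply Lemma~\ref{lem:dyson}. Both $\tilde\nu_t$
and $(\cV Q)_\tau$ have mean zero. Hence
\begin{equation}\label{eq:three}
\E[\bT_t\nu_tF]=Q_\tau\nu F+\E[(\cV Q)_\tau\tilde\nu_tF]+\E[(\cV^2Q)_\tau]\nu F
+\E[(\cV^2Q)_\tau\tilde\nu_tF]+o(\lambda^2).
\end{equation}

We first show that the last expectation is $o(\lambda^2)$. Let $Y=(\cV^2Q)_\tau$ and
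$0\le j<J:=\lceil\delta^{-1/2}\rceil$. The operator $Y\circ\vartheta^j$ is obtained
from $Y$ by replacing $X_\sigma$ with $X_{\sigma+\delta j}$. By \eqref{eq:X}, the
increments of the difference of these two paths are
\[
\cO\big(\lambda\min\{|\sigma'-\sigma|,\delta j\}^H\big)
=\cO\big(\lambda\,\delta^{(H-\alpha)/2}|\sigma'-\sigma|^\alpha\big).
\]
Now $Y$ is quadratic in $X$. The second bound in the proof of Lemma~\ref{lem:dyson}
thus gives $Y\circ\vartheta^j-Y=\cO_0(\lambda^2\delta^{(H-\alpha)/2})$. By
stationarity, $\E[Y\tilde\nu_tF]=\E[(Y\circ\vartheta^j)\tilde\nu_{t+j}F]$. Averaging
over $j$ and using Proposition~\ref{prop:fluct}(a), we find
\[
\E[Y\tilde\nu_tF]=\E\Big[Y\,\frac1J\sum_{j<J}\tilde\nu_{t+j}F\Big]
+O(\lambda^2\delta^{(H-\alpha)/2})
=O\big(\lambda^2(J^{H-1}+\delta^{(H-\alpha)/2})\big).
\]

The other two expectations in \eqref{eq:three} are
\begin{align*}
\E[(\cV Q)_\tau\tilde\nu_tF]
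&=\int_0^\tau Q_{\tau-u}\,\E\big[\tilde A_{t-u/\delta}\,Q_u\tilde\nu_tF\big]\dd u,\\
\E[(\cV^2Q)_\tau]\nu F
&=\int_0^\tau\!\!\int_0^{\tau-u}Q_{\tau-u-v}\,
\E\big[\tilde A_{t-(u+v)/\delta}\,Q_u\tilde A_{t-v/\delta}\big]Q_v\nu F\dd v\dd u .
\end{align*}
By \eqref{eq:Atilde}, each inner expectation is a finite sum of functions of the form
\[
a\mapsto\big[\cD_qQ_u\big(\Psi(a,\cdot)\psi\big)\big](a).
\]
Here $\Psi$ is a covariance function as in Proposition~\ref{prop:fluct}(b), at time
lag $u/\delta$. The function $\psi$ is $1$ in the first integral and
$\cD_{q'}Q_v\nu F$ in the second. By \eqref{eq:Qdecay}, such a function is bounded by
$C\jb u^{-2}\|\Psi\|_{C^r}\|\psi\|_{C^r}$, and
$\|\cD_{q'}Q_v\nu F\|_{C^r}\le C\jb v^{-2}$.

We have $(u/\delta)^{2H-2}=\lambda^2u^{2H-2}$ and $\cA_i'=\sum_q(\nu_i'F_q)\cD_q$.
Replacing each $\Psi$ by its asymptotic form from Proposition~\ref{prop:fluct}(b)
therefore turns the sum of the two integrals into $\lambda^2\cM_\tau F$. The error is
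at most
\[
C\lambda^2\int_0^\infty u^{2H-2}\jb u^{-2}\,\omega(u/\delta)\dd u ,
\]
where $\omega$ is bounded and vanishes at infinity. This is $o(\lambda^2)$, uniformly
in $\tau$. Since $\lambda^2=\delta^{2-2H}$, we have proved \eqref{eq:main3}.

In the elliptic case, \eqref{eq:Qdecay} and dominated convergence show that
$\cM_\tau F$ is bounded and tends to the constant
\begin{equation}\label{eq:Minfty}
\cM_\infty F=C_H\sum_{i=1}^m\int_0^\infty u^{2H-2}\,\pi\cA_i'Q_u
\Big(\nu_i'F+\int_0^\infty\cA_i'Q_v\nu F\dd v\Big)\dd u .\qedhere
\end{equation}
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:smoothing}}\label{sec:smoothing}

We follow the usual route to H\"ormander's theorem for fractional noise
\cite{BH07,HP11}, using the notion of H\"older roughness from \cite{HP13}. The
difference is that only $\beta$ is random, so the bounds must hold for every
deterministic shift $w$.

Let $b=w+\beta^{(0)}$, $b^0_t=t$ and $\Phi_t=\Phi^b_{0,t}$. Write \eqref{eq:beta} on
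$[0,1]$ as $\sum_\sn\xi_\sn h_\sn$, where $\sn=(i,j,k)$ and $\xi_\sn=\xi^i_{j,k}$. For
a vector field $X$ tangent to the fibres and a fixed $x$, put
$X_t=(D\Phi_t(x))^{-1}X(\Phi_t(x))\in\ker\mathrm dI_x$. Young's chain rule gives
\begin{equation}\label{eq:pullback}
\dd X_t=\sum_{i=0}^m[\bar f_i,X]_t\dd b^i_t .
\end{equation}
By variation of constants, the derivative of $F\circ\Phi_1(x)$ in $\xi_\sn$ is its
derivative in $x$ in the direction
\[
e_\sn=c_02^{j(1-H')}\int_{J_{j,k}}(\bar f_i)_t\dd t .
\]
Let $\Gamma=\sum_\sn e_\sn\otimes e_\sn$. Call a random variable \emph{moderate} if
each of its $L^p$ norms is at most $C\Lambda(w)^C$.

\emph{Step 1: roughness.} Fix $\theta\in(H',1)$. We claim that there is a random
variable $\Theta_0$, with all moments bounded uniformly in $w$, such that
\begin{equation}\label{eq:rough}
\sup_{s,t\in J}|v\cdot b_{s,t}|\ge|J|^\theta/\Theta_0
\end{equation}
for all intervals $J\subset[0,1]$ and all unit vectors $v\in\R^m$. It suffices to
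treat dyadic $J$, say of generation $l$. Given an integer $p$, choose $j=l+q$ with
$2^q\ge mp$, and condition on the $\xi_\sn$ of all generations other than $j$. The
increments of $b$ over the subintervals of $J$ of generation $j$ are then independent
Gaussian vectors. Their covariance is $\sigma^2\mathrm{Id}$ with
$\sigma=c_02^{-jH'}$, and their means are arbitrary.

Take $m$ of these increments, $\Delta_1,\dots,\Delta_m$, and let $d_k$ be the distance
from $\Delta_k$ to the span of the others. Then $\PP(d_k\le\eta\sigma)\le\eta$, and
$\inf_{|v|=1}\max_k|v\cdot\Delta_k|\ge m^{-1}\min_kd_k$. Using $p$ disjoint families
of $m$ increments, we get
\[
\PP\Big(\inf_{|v|=1}\sup_{s,t\in J}|v\cdot b_{s,t}|\le\eta|J|^\theta\Big)
\le C_p\,\eta^p\,2^{-lp(\theta-H')}.
\]
For large $p$ this is summable over all dyadic $J$, which proves the claim.

\emph{Step 2: $|\Gamma^{-1}|$ is moderate.} By compactness, some $\cH_{k_0}$ spans
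$\ker\mathrm dI$ at every point. By Lemma~\ref{lem:flow} there is a moderate
$\Theta\ge2$ that bounds $\Theta_0$, $\|b\|_\alpha$ and the $C^\alpha$ norms of
$t\mapsto X_t$, for all $X\in\cH_{k_0+1}$ and all $x$. Let $\zeta$ be a unit covector
on $\ker\mathrm dI_x$ with $\Gamma(\zeta,\zeta)\le\eta^2$, where $\eta\in(0,1]$. Put
$g^X_t=\zeta(X_t)$. Call a path \emph{small} if its supremum norm is at most
$C\Theta^C\eta^{1/C}$ for a deterministic $C$. We show by induction that $g^X$ is
small for all $X\in\cH_{k_0}$.

For $i\ge1$, the mean of $g^{\bar f_i}$ over $J_{j,k}$ is at most $2^j\eta/c_0$ in
modulus. Hence $\|g^{\bar f_i}\|_\infty\le2^j\eta/c_0+\Theta2^{-j\alpha}$. Choosing
$2^j$ of order $\eta^{-1/2}$ shows that $g^{\bar f_i}$ is small.

Now suppose that $\|g^X\|_\infty\le\bar\eta:=C\Theta^C\eta^{1/C}$. We may assume
$\bar\eta\le1$, since otherwise every path bounded by $\Theta$ is small. Let $J$ be an
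interval of length $\bar\eta$. As $2\alpha>1$, \eqref{eq:pullback} and Young's
inequality give
\[
g^X_{s,t}=\sum_{i=1}^mg_u^{[\bar f_i,X]}\,b^i_{s,t}+O(\Theta^2\bar\eta),\qquad
s,t,u\in J .
\]
By \eqref{eq:rough}, $|g_u^{[\bar f_i,X]}|\le C\Theta^3\bar\eta^{1-\theta}$ for
$i\ge1$, so these paths are small. By interpolation their $\frac12$-H\"older norms
satisfy a bound of the same form. Hence their Young integrals against $b$ are small.
By \eqref{eq:pullback}, the path $\int_0^\cdot g^{[\bar f_0,X]}_t\dd t$ is small.
Interpolating once more with the $C^\alpha$ bound shows that $g^{[\bar f_0,X]}$ is
small. This completes the induction.

At $t=0$, the quantity $\max_{X\in\cH_{k_0}}|\zeta(X(x))|$ is bounded away from zero.
It follows that $\eta\ge(C\Theta^C)^{-1}$. Thus $|\Gamma^{-1}|\le C\Theta^C$,
uniformly in $x$.

\emph{Step 3: integration by parts.} Work in a trivialisation, so that $\Phi_1$ is a
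diffeomorphism of $Z$ depending on $a$ and $w$. Call $G$ \emph{admissible} if it is
moderate, uniformly in $(a,z)$, together with all its derivatives in $(a,z)$ and all
its Malliavin derivatives in $\xi$. For a bounded $k$-linear form $A$ on $\cC^\alpha$
and independent copies $\beta_1,\dots,\beta_k$ of $\beta^{(0)}$,
\[
\sum_{\sn_1,\dots,\sn_k}|A(h_{\sn_1},\dots,h_{\sn_k})|^2
=\E|A(\beta_1,\dots,\beta_k)|^2\le C\|A\|^2 .
\]
Lemma~\ref{lem:flow} therefore shows that the derivatives of the flow, the inverse
Jacobian and the $\ell^2$-valued variable $(e_\sn)$ are admissible. By Step~2, so is
$\Gamma^{-1}$.

Let $\partial$ be a coordinate derivative in $(a,z)$, or the derivative in $w$ in a
unit direction. For $F\in C^\infty(Z)$, the function $\partial(F\circ\Phi_1)$ is the
$z$-derivative of $F\circ\Phi_1$ in the admissible direction
$X^\partial=(D_z\Phi_1)^{-1}\partial\Phi_1$. Put
$u_\sn=\langle e_\sn,\Gamma^{-1}X^\partial\rangle$, so that
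$\sum_\sn u_\sn e_\sn=X^\partial$. Then
$\partial(F\circ\Phi_1)=\sum_\sn u_\sn\partial_{\xi_\sn}(F\circ\Phi_1)$. Gaussian
integration by parts gives
\[
\partial\,\E[G\,F\circ\Phi_1]=\E\big[(\partial G+\dv(Gu))\,F\circ\Phi_1\big],
\]
where $\dv$ is the Skorokhod divergence. Here $G$ is admissible, and $G=1$ if
$\partial$ is a derivative in $w$. By Meyer's inequalities
\cite[Section~1.5]{Nua}, $\partial G+\dv(Gu)$ is again admissible. Iterating from
$G=1$ bounds each of the required derivatives by $C\Lambda(w)^C\|F\|_\infty$.
Subtracting a constant from $F$ completes the proof. \qed

\section{Sharpness of the exponents}\label{sec:sharp}

In both examples $m=1$, $\cY=\T$, $\cL=\partial_y^2$ and $h(y)=\sqrt2\cos y$. Thus
$\Pi h=0$ and $\Pi(h\,P_uh)=e^{-u}$. Put
$c_H=C_H\Gamma(2H-1)=\frac12\Gamma(2H+1)$.

\begin{example}[Ergodic case]
Let $M=\T$, $f_0=0$ and $f_1=(1+s(x)h(y))\partial_x$, with $s=\sqrt{2+\cos x}$. Then
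$\bar x_t=x+B_t$ and $\cG F=c_H\,s(sF')'$. The function $\cG\cos$ has mean $-c_H/4$
over $\T$. The flow preserves Lebesgue measure, and
$\E U_{u,t}\cos=e^{-(t-u)^{2H}/2}\cos$. Averaging \eqref{eq:K} over the starting point
and letting $t\to\infty$ gives
\[
\cR_\infty\cos=-\frac{c_H}4\int_0^\infty e^{-u^{2H}/2}\dd u\ne0 .
\]
\end{example}

\begin{example}[One first integral]
Let $M=\T^2\ni(a,z)$ and $I(a,z)=a$. For $b\in\R$, let
\[
f_0=-b\sin z\,\partial_z,\qquad f_1=\partial_z+s(a,z)h(y)\partial_a,\qquad
s=\sqrt{2+\sin z\cos a}.
\]
On each fibre the averaged equation is $\dd z=-b\sin z\dd t+\dd B$, and
\[
\cG=2c_H\partial_a^2+c_H\sin z\,\big(\cos a\,\partial_a^2-\tfrac12\sin a\,\partial_a\big).
\]
By the symmetry $(z,B)\mapsto(-z,-B)$ we have $\nu(\sin z)=0$. With
$\varsigma=\nu_1'(\sin z)$, this gives
\[
\cA=2c_H\partial_a^2,\qquad
\cA_1'=c_H\varsigma\,\big(\cos a\,\partial_a^2-\tfrac12\sin a\,\partial_a\big).
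\]
Take $F=\sin z\cos a$. Then $\nu F=0$, $\nu_1'F=\varsigma\cos a$ and
$\pi\cA_1'\cos=-c_H\varsigma/4$. Formula \eqref{eq:Minfty} yields
\[
\cM_\infty F=-\tfrac14\,c_H^2\,(2c_H)^{1-2H}\varsigma^2 .
\]

It remains to check that $\varsigma\ne0$ for some $b$. Consider
$\dd z=(c-b\sin z)\dd t+\dd B$ with $z_0$ uniformly distributed. Treat $(b,c)$ as
additional first integrals, as in Section~\ref{sec:fluct}. Then $\E\sin z_t$ converges
as $t\to\infty$ together with all its derivatives in $(b,c)$. At $b=0$ we have
$\partial_bz_t=-\int_0^t\sin z_u\dd u$, and so
\[
\partial_b\,\E\sin z_t=\frac12\int_0^t\E\sin(z_t-z_u)\dd u
=\frac12\int_0^t\sin(cu)\,e^{-u^{2H}/2}\dd u .
\]
Differentiating at $c=0$ and letting $t\to\infty$ gives
$\partial_b\varsigma|_{b=0}=\frac12\int_0^\infty u\,e^{-u^{2H}/2}\dd u>0$. Hence
$\varsigma\neq0$, and $\cM_\infty F\ne0$, for all small $b\ne0$.
\end{example}

\end{document}
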